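\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\baselineskip13pt

\title[A short proof of Cusick's conjecture]{A short proof of Cusick's
conjecture on products of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite-dimensional free $(\bbZ/2)^r$-CW-complex with the mod-$2$
cohomology ring of $\bbR P^{n_1}\times\cdots\times\bbR P^{n_k}$, and suppose
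that the action on this ring is trivial. We show that $r$ is at most the number
of $n_i$ congruent to $1$ modulo $4$ plus twice the number congruent to $3$.
Yal\c{c}{\i}n obtained this bound when $X$ has the homotopy type of the product.
Our argument is shorter and uses only mod-$2$ cohomology, so it also proves
Cusick's conjecture in its original form.
\end{abstract}


\maketitle

\section{Introduction}

A basic problem in transformation groups is to bound the rank of an elementary
abelian group that acts freely on a given space. For products of spheres,
Carlsson \cite{Carlsson} approached this problem by reading differentials in the
spectral sequence of the Borel construction as polynomials and studying their
zeros. Cusick \cite{Cusick} applied the method to products of real projective
spaces, where the polynomials are quadratic. For $n\geq 1$, put
\[
\mu(n)=\begin{cases} 0 & \text{if } n \text{ is even},\\
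1 & \text{if } n\equiv 1 \pmod 4,\\
2 & \text{if } n\equiv 3 \pmod 4.\end{cases}
\]

\begin{conjecture}[Cusick \cite{Cusick}]\label{conj:Cusick}
Let $(\bbZ/2)^r$ act freely on a finite CW-complex whose mod-$2$ cohomology ring
is that of $\prod_{i=1}^k\bbR P^{n_i}$. If the action on this ring is trivial,
then $r\leq\sum_{i=1}^k\mu(n_i)$.
\end{conjecture}

Cusick settled the cases in which the residues $1$ and $3$ modulo $4$ do not
both occur among the $n_i$. For complexes homotopy equivalent to the product,
Adem and Yal\c{c}{\i}n \cite{AdemYalcin} treated factors of equal dimension with
any action on cohomology, and Yal\c{c}{\i}n \cite{Yalcin2000} treated factors of
odd dimension with trivial action on integral cohomology (see
\cite[Remark 6.3]{Yalcin}). Recently Yal\c{c}{\i}n \cite[Theorem 1.2]{Yalcin}
obtained the conjectured bound for finite-dimensional complexes of this homotopy
type with no restriction on the $n_i$, and asked whether the cohomology ring
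alone suffices. VandeBogert's proof of Carlsson's conjecture \cite{VandeBogert}
gives the weaker bound $2^r\leq\prod_i(n_i+1)$ for finite complexes, with no
hypothesis on the induced action. We prove the following.

\begin{theorem}\label{thm:Main}
Let $G=(\bbZ/2)^r$, and let $X$ be a finite-dimensional free $G$-CW-complex such
that $H^*(X;\bbF_2)\cong H^*(\prod_{i=1}^k\bbR P^{n_i};\bbF_2)$ as graded rings.
If $G$ acts trivially on $H^*(X;\bbF_2)$, then
\[
r\leq\mu(n_1)+\cdots+\mu(n_k).
\]
\end{theorem}

This contains both \cite[Theorem 1.2]{Yalcin} and Conjecture \ref{conj:Cusick}.
The bound is known to be sharp: complex and quaternionic scalar multiplication
give free actions of $\bbZ/2$ on $\bbR P^{4m+1}$ and of $(\bbZ/2)^2$ on
$\bbR P^{4m+3}$, and one can take products.

Let $t_i\in H^1(X;\bbF_2)$ be the generator belonging to the $i$-th factor, let
$\alpha_i=d_2(t_i)\in H^2(G;\bbF_2)$ be its transgression, and let $V$ be the
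span of the $\alpha_i$. From Cusick we take the inequality $r\leq 2\dim V$. From
\cite{Yalcin} we take an induction on $r$ that reduces the problem to the case
where $V$ is \emph{irreducible}, and the fact that an irreducible $V$ has no
linear syzygies. We reprove these statements below. What remains is to show that
an irreducible $V$ is spanned by the $\alpha_i$ with $n_i\equiv 3\pmod 4$.

For $n_i\equiv 1\pmod 4$, Cusick's argument produces a solution $\theta$ of
$d_2\theta=Sq^1\alpha_i\otimes t_i^{n_i-1}$. Yal\c{c}{\i}n's idea is to get more
information by solving this equation integrally. That requires the integral
cohomology ring of $X$, an analysis of the $G$-action on it, and a separate
treatment of circle factors through a theorem of Jo and Lee on solvmanifolds. We
replace these steps by two observations, both valid for circle factors as well.
\begin{enumerate}
\item One can take $\theta=T^{n_i+1}$, where $T$ extends $t_i$ over the
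$1$-skeleton of $BG$. This class is a square, so $Sq^1$ kills it
(Proposition \ref{pro:Theta}).
\item A ring homomorphism $H^*(X;\bbF_2)\to\bbF_2[y,z]/(y^{n_i},z^3)$ turns
$Sq^1\theta=0$ into the statement that a certain subspace $W\subseteq V$
generates an ideal closed under $Sq^1$ (Proposition \ref{pro:Main}).
\end{enumerate}
A classical lemma of Serre, proved in Section \ref{sect:Forms}, then gives $W=0$,
and the theorem follows in Section \ref{sect:MainThm}. We assume only basic
algebraic topology, including the Serre spectral sequence
\cite[Chapter 5]{McCleary} and Steenrod squares, and Krull's theorem that $s$
forms of positive degree over an algebraically closed field have a zero set of
codimension at most $s$.

\section{Differentials in the Serre spectral sequence}\label{sect:Serre}

From now on $G$ and $X$ are as in Theorem \ref{thm:Main}, and all cohomology has
coefficients in $\bbF_2$. Write
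\[
H^*(G)=\bbF_2[x_1,\dots,x_r],\qquad
H^*(X)=\bbF_2[t_1,\dots,t_k]/(t_1^{n_1+1},\dots,t_k^{n_k+1}),
\]
with all generators in degree one. We regard $H^2(G)$ as the space of quadratic
forms on $G=\bbF_2^r$. Since $G$ acts trivially on $H^*(X)$, the Serre spectral
sequence of $\pi\colon X_G=EG\times_GX\to BG$ has $E_2=H^*(G)\otimes H^*(X)$,
and $d_2$ is an $H^*(G)$-linear derivation.

\begin{definition}
The \emph{k-invariants} of the action are the forms $\alpha_i=d_2(t_i)\in H^2(G)$.
We denote their linear span by $V$.
\end{definition}

By naturality, the k-invariants for a subgroup $H\leq G$ are the restrictions
$\res^G_H\alpha_i$.

\begin{lemma}[Cusick \cite{Cusick}]\label{lem:Cusick}
{\rm (a)} If $n_i$ is even, then $\alpha_i=0$. \ {\rm (b)} $r\leq 2\dim V$.
\end{lemma}

\begin{proof}
(a) We have $0=d_2(t_i^{n_i+1})=\alpha_i\otimes t_i^{n_i}$, and $t_i^{n_i}\neq0$.

(b) Suppose that all $\alpha_i$ vanish at some nonzero $g\in G$, and let
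$C=\langle g\rangle$. In the spectral sequence for $C$ the $t_i$ are permanent
cycles, so the sequence collapses and $H^*(X_C)$ is nonzero in every degree. This
is impossible, because $X_C\simeq X/C$ and $X/C$ is finite-dimensional.

Hence, if $q_1,\dots,q_s$ is a basis of $V$, the polynomials
$\prod_{j=1}^s(1+q_j)$ and $\prod_{a=1}^r(1+x_a)$ define the same function on
$\bbF_2^r$. The second is therefore obtained from the first by reducing modulo
the relations $x_a^2=x_a$. Comparing degrees gives $r\leq 2s$. (This is
Chevalley's argument.)
\end{proof}

The next proposition is the only other topological input.

\begin{proposition}\label{pro:Theta}
Suppose that $n=n_i\equiv1\pmod 4$. Then there are classes
$\theta_1,\dots,\theta_r\in H^n(X)$ such that $Sq^1\theta_a=0$ for all $a$, and
\[
d_2\Bigl(\sum_{a=1}^r x_a\otimes\theta_a\Bigr)=Sq^1\alpha_i\otimes t_i^{n-1}.
\]
\end{proposition}

\begin{proof}
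Give $BG=(\bbR P^\infty)^r$ its product cell structure. Let $B_p$ be the
$p$-skeleton and put $Y_p=\pi^{-1}(B_p)$, so that $Y_0=X$. The mod-$2$ cellular
coboundaries of $BG$ vanish and the coefficient system is trivial. Hence $d_1=0$
and $E_2^{p,l}=H^{p+l}(Y_p,Y_{p-1})$. The long exact sequences of $(Y_1,Y_0)$ and
$(Y_3,Y_2,Y_1)$, whose connecting maps are $d_1$, thus give the exact rows of the
diagram
\[
\xymatrix{
0\ar[r] & E_2^{1,l-1}\ar[r]\ar[d]^{d_2} & H^l(Y_1)\ar[r]\ar[d]^{\delta}
 & E_2^{0,l}\ar[r]\ar[d]^{d_2} & 0\\
0\ar[r] & E_2^{3,l-2}\ar[r] & H^{l+1}(Y_3,Y_1)\ar[r] & E_2^{2,l-1}\ar[r] & 0.}
\]
Here $\delta$ is the connecting map of the pair $(Y_3,Y_1)$, and the squares
commute by the definition of $d_2$. We treat the two injections as inclusions.
Recall that $\delta$ is $H^*(Y_3)$-linear and commutes with Steenrod squares.

Choose $T\in H^1(Y_1)$ restricting to $t_i$. For $p=2,3$, identify $H^p(G)$ with
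$H^p(B_3,B_1)$. Since $E_2^{3,-1}=0$, the diagram for $l=1$ shows that
$\delta T=\pi^*\alpha_i$. Therefore
\[
\delta(T^2)=\pi^*(Sq^1\alpha_i)=Sq^1\alpha_i\otimes 1\in E_2^{3,0},
\qquad
\delta(T^4)=\pi^*(Sq^2Sq^1\alpha_i)=0,
\]
where the last equality holds because $H^5(B_3,B_1)=0$. So $T^4$ extends to a
class $U\in H^4(Y_3)$. This class acts on $H^*(Y_3,Y_2)=H^3(G)\otimes H^*(X)$
through its restriction to the fiber, which is $t_i^4$. Writing $n=4m+1$, we get
\[
\delta(T^{n+1})=\delta(T^2)\,U^m=Sq^1\alpha_i\otimes t_i^{n-1}.
\]

The class $T^{n+1}$ restricts to $t_i^{n+1}=0$ on $X$, so it lies in $E_2^{1,n}$.
Write it as $\sum_a x_a\otimes\theta_a$. The left square of the diagram gives the
required formula for $d_2$.

Finally, $T^{n+1}$ is a square, so $Sq^1(T^{n+1})$ vanishes in $H^*(Y_1)$, and
hence in its subgroup $H^*(Y_1,Y_0)$. The space $Y_1/Y_0$ is a wedge of $r$ copies
of the suspension $\Sigma(X_+)$, one for each $1$-cell of $BG$, and the components
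of $T^{n+1}$ are the suspensions of the $\theta_a$. Since $Sq^1$ commutes with
suspension, $Sq^1\theta_a=0$ for all $a$.
\end{proof}

\section{Irreducible spaces of quadratic forms}\label{sect:Forms}

We first restate \cite[Definition 5.1 and Lemma 5.2]{Yalcin} without reference to
a basis.

\begin{definition}\label{def:Irreducible}
The space $V$ is \emph{irreducible} if $\dim\res^G_HV>\dim V-\codim H$ for every
proper subgroup $H<G$. Equivalently, no nonzero subspace $W\subseteq V$ vanishes
on a subgroup of codimension at most $\dim W$.
\end{definition}

\begin{lemma}\label{lem:Syzygy}
If $V$ is irreducible, then the multiplication map $H^1(G)\otimes V\to H^3(G)$ is
injective.
\end{lemma}

\begin{proof}
After a linear change of coordinates, a nonzero element of the kernel has the form
$\sum_{a=1}^c x_a\otimes q_a$, where $c\geq1$ and $q_1,\dots,q_c\in V$ are linearly
independent. Differentiating $\sum_{a=1}^c x_aq_a=0$ with respect to $x_j$, for
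$j\leq c$, shows that $q_j\in(x_1,\dots,x_c)$. So $q_1,\dots,q_c$ vanish on the
subgroup $x_1=\dots=x_c=0$ of codimension $c$, contrary to irreducibility.
\end{proof}

The next lemma follows from Serre's theorem on ideals closed under Steenrod
operations \cite{Serre}; compare \cite[Proposition 7.8]{PakianathanYalcin}. We give
a direct proof, using polar forms and the Frobenius map in the manner of Quillen
\cite{Quillen}.

\begin{lemma}\label{lem:Serre}
Let $W\subseteq H^2(G)$ be a subspace with $Sq^1W\subseteq H^1(G)\cdot W$. Then $W$
vanishes on a subgroup of codimension at most $\dim W$.
\end{lemma}

\begin{proof}
Let $K$ be an algebraic closure of $\bbF_2$, let $Z\subseteq K^r$ be the zero set
of $W$, and let $F\colon K^r\to K^r$ square each coordinate. Then $F(Z)\subseteq Z$.
For $q\in W$, consider the alternating bilinear form
$\langle u,v\rangle_q=q(u+v)+q(u)+q(v)$. Write $u\perp v$ if
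$\langle u,v\rangle_q=0$ for all $q\in W$.

Checking on monomials, we see that $(Sq^1q)(u)=\langle u,Fu\rangle_q$. So for each
$q\in W$ there are $q_1,\dots,q_r\in W$ with
$\langle u,Fu\rangle_q=\sum_a u_aq_a(u)$ as polynomials in $u$. Differentiate this
identity at a point $u\in Z$ in a direction $v$. Since $F$ has derivative zero and
$q_a(u)=0$, we obtain
\[
\langle v,Fu\rangle_q=\sum_a u_a\langle v,u\rangle_{q_a}.
\]
Thus for $u\in Z$, the relation $v\perp u$ implies $v\perp Fu$. Starting from
$F^ju\perp F^ju$, we conclude that $u,Fu,F^2u,\dots$ are pairwise orthogonal points
of $Z$. Their span therefore lies in $Z$. This span is mapped onto itself by $F$,
so its reduced echelon basis has entries in $\bbF_2$. In other words, it equals
$H\otimes K$ for a subgroup $H\leq G$.

It follows that $Z$ is a finite union of subspaces of the form $H\otimes K$. By
Krull's theorem, one of them has codimension at most $\dim W$.
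\end{proof}

\section{Free actions with an irreducible space of k-invariants}\label{sect:Irreducible}

\begin{proposition}\label{pro:Main}
If $V$ is irreducible, then it is spanned by the $\alpha_i$ with
$n_i\equiv3\pmod 4$.
\end{proposition}

\begin{proof}
Let $V_{<n}$ be the span of the $\alpha_j$ with $n_j<n$. Put
\[
J=\{\,i : n_i\equiv1 \ (\mathrm{mod}\ 4)\text{ and }\alpha_i\notin V_{<n_i}\,\},
\]
and let $W$ be the span of the $\alpha_i$ with $i\in J$. Since $V_{<1}=0$, we have
$\alpha_j\in W$ whenever $n_j=1$.

It suffices to show that $Sq^1W\subseteq H^1(G)\cdot W$. Indeed, Lemma
\ref{lem:Serre} and irreducibility then give $W=0$, so $J$ is empty. Together with
Lemma \ref{lem:Cusick}(a), this says that $\alpha_i\in V_{<n_i}$ whenever
$n_i\not\equiv3\pmod4$, and the proposition follows by induction on $n_i$.

Fix $i\in J$, put $n=n_i$, and take $\theta_1,\dots,\theta_r$ from Proposition
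\ref{pro:Theta}. Since $d_2$ is a derivation, it maps $H^*(X)$ into
$V\otimes H^*(X)$. Expand $d_2\theta_a=\sum_M q_{a,M}\otimes M$ in the monomial
basis of $H^{n-1}(X)$, with $q_{a,M}\in V$. Then $\sum_a x_aq_{a,M}$ equals
$Sq^1\alpha_i$ for $M=t_i^{n-1}$, and equals $0$ for every other $M$. By Lemma
\ref{lem:Syzygy}, $q_{a,M}=0$ for $M\neq t_i^{n-1}$. So there are $q_a\in V$ with
\begin{equation}\label{eqn:Theta}
d_2\theta_a=q_a\otimes t_i^{n-1},\qquad Sq^1\alpha_i=\sum_a x_aq_a.
\end{equation}
We must prove that $q_a\in W$, that is, that $\nu(q_a)=0$ for every linear map
$\nu\colon V\to\bbF_2$ that vanishes on $W$.

Fix such a $\nu$. Since $i\in J$, there is a linear map $\lambda\colon V\to\bbF_2$
with $\lambda(V_{<n})=0$ and $\lambda(\alpha_i)=1$. Let
\[
R=\bbF_2[y,z]/(y^n,z^3),\qquad
\ell(q)=\lambda(q)\,y+\nu(q)\,z\in R\quad\text{for } q\in V,
\]
where $y$ and $z$ have degree one. We check that $\ell(\alpha_j)^{n_j+1}=0$ for
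every $j$.
\begin{itemize}
\item If $n_j>n$, this holds because $R$ vanishes in degrees above $n+1$.
\item If $\alpha_j\in V_{<n}$, then $\ell(\alpha_j)=\nu(\alpha_j)z$. For $n_j\geq2$
use $z^3=0$. For $n_j=1$ we have $\alpha_j\in W$, so $\nu(\alpha_j)=0$.
\item Otherwise $n_j=n$ and $j\in J$. Then $\ell(\alpha_j)=\lambda(\alpha_j)y$, and
$y^{n+1}=0$.
\end{itemize}
Hence $t_j\mapsto\ell(\alpha_j)$ defines a ring homomorphism
$\varphi\colon H^*(X)\to R$, and $\varphi(t_i)=y$. Since squaring is additive, there
is also a linear map
\[
\psi\colon V\otimes H^*(X)\to R,\qquad \psi(q\otimes w)=\ell(q)^2\varphi(w).
\]
Both $\varphi\circ Sq^1$ and $\psi\circ d_2$ are derivations from $H^*(X)$ to $R$,
where $R$ is an $H^*(X)$-module through $\varphi$. Both send $t_j$ to
$\ell(\alpha_j)^2$, so they are equal. Applying them to $\theta_a$ and using
\eqref{eqn:Theta}, we find
\[
0=\varphi(Sq^1\theta_a)=\psi(q_a\otimes t_i^{n-1})
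=\ell(q_a)^2y^{n-1}=\nu(q_a)\,y^{n-1}z^2 .
\]
As $y^{n-1}z^2\neq0$ in $R$, this gives $\nu(q_a)=0$.
\end{proof}

\begin{remark}
The condition $\alpha_i\notin V_{<n_i}$ is needed in the last step. Suppose that
$(n_1,n_2,n_3)=(3,3,5)$, that $\alpha_1$ and $\alpha_2$ are linearly independent,
and that $\alpha_3=\alpha_1+\alpha_2$. Then $u=t_1+t_2+t_3$ satisfies $d_2u=0$ and
$u^4=t_3^4$. The class $\theta=u^4t_1+u^3t_1^2$ has $Sq^1\theta=0$ and
$d_2\theta=\alpha_1\otimes t_3^4$, although $\alpha_1$ is not a multiple of
$\alpha_3$.
\end{remark}

\section{Proof of the Main Theorem}\label{sect:MainThm}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $k_1$ and $k_3$ be the numbers of indices $i$ with $n_i\equiv1$ and
$n_i\equiv3\pmod4$, respectively. We show by induction on $r$ that
\begin{equation}\label{eqn:Bound}
r\leq\dim V+k_3.
\end{equation}
There is nothing to prove for $r=0$. If $V$ is irreducible, then $\dim V\leq k_3$
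by Proposition \ref{pro:Main}, and Lemma \ref{lem:Cusick}(b) gives
$r\leq2\dim V\leq\dim V+k_3$.

If $V$ is not irreducible, there is a subgroup $H$ of codimension $c\geq1$ with
$\dim\res^G_HV\leq\dim V-c$. The action of $H$ on $X$ satisfies the hypotheses of
the theorem, and its k-invariants span $\res^G_HV$. By induction,
$r-c\leq\dim V-c+k_3$. This proves \eqref{eqn:Bound}.

By Lemma \ref{lem:Cusick}(a), $\dim V\leq k_1+k_3$. Therefore
\[
r\leq k_1+2k_3=\mu(n_1)+\cdots+\mu(n_k).\qedhere
\]
\end{proof}

The proof uses the triviality of the action on $H^*(X;\bbF_2)$ from the outset. It
does not address the other question raised in \cite{Yalcin}, namely whether that
hypothesis can be removed.

\end{document}
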